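\documentclass[runningheads,12pt]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\sdgon}{sdgon}
\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Approximating the Stable Gonality of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper, we determine how well the stable gonality and the stable divisorial gonality of a graph can be approximated. For every $\varepsilon>0$, both are NP-hard to approximate within a factor $n^{1-\varepsilon}$ on multigraphs with $n$ vertices, where a factor $n$ is trivial. On simple graphs of maximum degree three, both are NP-hard to approximate within $n^{1/2-\varepsilon}$. This exponent is also optimal: we give a polynomial time algorithm with ratio $O(\sqrt{n\log n})$ for graphs of bounded degree.
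\end{abstract}

\section{Introduction}
\label{section:introduction}
In this paper, we study the approximability of two graph parameters that come from algebraic geometry: stable gonality and stable divisorial gonality. We find the exponent of the best possible approximation ratio, both for general graphs and for graphs of bounded degree.

Baker~\cite{Baker} defined the \emph{divisorial gonality} of a graph within the divisor theory of Baker and Norine~\cite{BN}. It is the least number of chips with which every vertex can be reached in a chip firing game. Minimizing it over all subdivisions of the graph gives the \emph{stable divisorial gonality}, $\sdgon$. The \emph{stable gonality}, $\sgon$, was introduced by Cornelissen, Kato and Kool~\cite{CKK} to bound the gonality of algebraic curves. It is the least degree of a harmonic morphism from a refinement of the graph to a tree. It is also of algorithmic interest, since several problems that are hard for treewidth become fixed parameter tractable when a morphism of small degree is given~\cite{BCW}.

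Graphs of gonality two can be recognized in polynomial time~\cite{Bodewes}, and both stable parameters give decision problems in NP~\cite{BWZ,GW}. Gijswijt, Smit and Van der Wegen~\cite{GSW} proved that all three parameters are NP-hard and APX-hard. Bodlaender, Van der Wegen and Van der Zanden~\cite[Section 6]{BWZ} asked how well divisorial gonality or stable divisorial gonality can be approximated. To our knowledge, not even a constant ratio had been ruled out. The stronger lower bounds of B\'erczi, Hoang and T\'othm\'er\'esz~\cite{BHT} concern a different problem, the rank of a given divisor.

We answer the question for stable divisorial gonality, and at the same time for stable gonality. Unless $\mathrm{P}=\mathrm{NP}$, neither can be approximated within $n^{1-\varepsilon}$ in general, or within $n^{1/2-\varepsilon}$ on simple graphs of maximum degree three (Theorem~\ref{theorem:hard}). The first exponent is optimal because both parameters lie between $1$ and $n$. The second is matched by an algorithm (Theorem~\ref{theorem:algorithm}). Our results do not cover divisorial gonality without subdivisions, and for simple graphs of unbounded degree they only place the exponent between $1/2$ and $1$.

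Our hardness proof resembles an argument of Bodlaender, Van Dobben de Bruyn, Gijswijt and Smit~\cite{BDGS}. They run Dhar's burning algorithm repeatedly towards a target, so that the chips of a divisor sweep the graph monotonically, and they read a tree decomposition off this sweep. We read off the \emph{order} in which the sweep passes the vertices. We build a graph that cannot be swept without leaving a chip behind, unless this order solves an NP-hard ordering problem. Placing many copies in a row then creates the gap. Our algorithm goes in the direction opposite to~\cite{BDGS}: it turns a tree decomposition into a harmonic morphism.

Section~\ref{section:preliminaries} collects the definitions and some lemmas on sweeps and morphisms. The lower bounds are proved in Section~\ref{section:hard} and illustrated in Section~\ref{section:example}. Section~\ref{section:bounded} contains the algorithm for graphs of bounded degree.

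\section{Preliminaries}
\label{section:preliminaries}

\subsection{Graphs}
Graphs are finite and may have parallel edges, but no loops. A graph whose gonality we consider is connected and has at least one edge. For $f\in\ZZ^V$, the Laplacian $Q$ is given by $(Qf)(v)=\sum_{vw}(f(v)-f(w))$, where the sum runs over the edges at $v$. We call $f$ \emph{harmonic at $v$} if $(Qf)(v)=0$. If $f$ is harmonic at the inner vertices of a subdivided edge, then it changes by the same integer in each step along that edge. We call this integer the \emph{slope}.

Let $a\neq b$ be vertices of a graph that has no cut vertex once an edge $ab$ is added. Then one can order the vertices, in polynomial time, so that $a$ is first, $b$ is last, and every other vertex has an earlier and a later neighbour~\cite{LEC}. This is an \emph{$ab$-numbering}.

\subsection{Divisors and gonality}
A \emph{divisor} is a vector $D\in\ZZ^V$, and its \emph{degree} is the sum of its entries. It is \emph{effective} if $D\geq 0$, and we then think of $D(v)$ as a number of chips on $v$. The divisors $D$ and $D-Qf$ are \emph{equivalent}. An effective divisor has \emph{positive rank} if every vertex carries a chip in some equivalent effective divisor. The least degree of such a divisor is $\dgon(G)$, and $\sdgon(G)$ is the minimum of $\dgon(H)$ over all subdivisions $H$ of $G$.

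A set $U$ \emph{can be fired} from an effective divisor $D$ if $D-Q\one_U\geq0$. The divisor is \emph{$q$-reduced} if no nonempty set avoiding $q$ can be fired. We use the following facts, see~\cite[Proposition 3.1]{BN} and~\cite[Section 2.2]{BDGS}. Every effective divisor $D$ is equivalent to a unique $q$-reduced divisor $D_q$, and $D$ has positive rank if and only if $D_q(q)\geq1$ for all $q$. Dhar's algorithm~\cite{Dhar} finds the largest set avoiding $q$ that can be fired, and firing such sets repeatedly leads to $D_q$.

Let $a$ and $b$ be vertices. Start from $D_a$, run this process with target $b$, and let $f(v)$ be the number of times that $v$ is fired. Then
\[ D_b=D_a-Qf. \]
We call $f$ the \emph{sweep} of $D$ from $a$ to $b$. Its level sets form a nested sequence of sets that can be fired one after the other~\cite[Lemma 1]{BDGS}, so $f$ records the order in which the chips pass through the graph. Note that $f$ is harmonic at every vertex where neither $D_a$ nor $D_b$ has a chip.

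\begin{lemma}\label{lem:flux}
Let $f$ be a sweep of a divisor of degree $d$, and let $i\in\ZZ$. Then the sum of $f(v)-f(w)$ over all edges $vw$ with $f(v)>i\geq f(w)$ is at most $d$. In particular, there are at most $d$ such edges, and $|f(v)-f(w)|\leq d$ for every edge $vw$.
\end{lemma}
\begin{proof}
With $U=\{v: f(v)>i\}$, the sum equals $\sum_{v\in U}(Qf)(v)$. This is at most $d$, since $Qf=D_a-D_b\leq D_a$.
\qed
\end{proof}

The next lemma says that a sweep has to pass through every cut vertex on its way.

\begin{lemma}\label{lem:pass}
Let $D$ have positive rank, and let $f$ be its sweep from $a$ to $b$. Let $c\notin\{a,b\}$ be a vertex that separates $a$ from $b$. If $D_a(c)=0$, then $c$ has a neighbour $w$ with $f(w)\neq f(c)$.
\end{lemma}
\begin{proof}
Suppose not. Let $A$ be the vertex set of the component of $G-c$ that contains $a$, and let $B=V\setminus(A\cup\{c\})$. Let $f'$ be equal to $f$ on $A$ and to $f(c)$ elsewhere, and put $D'=D_a-Qf'$. Then $D'$ agrees with $D_b$ on $A$, it agrees with $D_a$ on $B$, and $D'(c)=0$. In particular, $D'$ is effective.

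Suppose that a set $U$ avoiding $c$ can be fired from $D'$. There are no edges between $A$ and $B$. Hence $U\cap A$ can be fired from $D_b$, and $U\cap B$ can be fired from $D_a$. The first set avoids $b$ and the second avoids $a$, so both are empty. Therefore $D'=D_c$. As $D'(c)=0$, this contradicts that $D$ has positive rank.
\qed
\end{proof}

\subsection{Harmonic morphisms and stable gonality}
Let $\pi$ be a homomorphism from a graph $G'$ to a tree $T$, and give every edge $e$ of $G'$ a positive integer \emph{index} $r(e)$. For a vertex $v$ and an edge $\tau$ of $T$ at $\pi(v)$, the \emph{load} $r(v,\tau)$ is the sum of the indices of the edges at $v$ that are mapped to $\tau$. The morphism is \emph{harmonic} if, for every $v$, the load is a number $m(v)$ that does not depend on $\tau$. The sum of $m(v)$ over $\pi^{-1}(i)$ is then the same for all nodes $i$ of $T$, and is called the \emph{degree} of $\pi$.

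A \emph{refinement} of $G$ is obtained by repeatedly subdividing edges and adding leaves. The least degree of a harmonic morphism from a refinement of $G$ to a tree is $\sgon(G)$. The following bounds are known, and we include the short proof.

\begin{lemma}\label{lem:sandwich}
If $G$ has $n$ vertices, then $\sdgon(G)\leq\sgon(G)\leq n$.
\end{lemma}
\begin{proof}
Let $\pi:G'\to T$ be harmonic, and let $P$ be a common multiple of the indices. Replace each edge $e$ of $G'$ by a path of length $P/r(e)$. For a node $i$, let $F_i$ be the divisor with $m(v)$ chips on each $v\in\pi^{-1}(i)$. For an edge $ij$ of $T$, let $f$ be equal to $P$ over the side of $i$, equal to $0$ over the side of $j$, and linear on the paths over $ij$. Then $F_i-Qf=F_j$. For an inner vertex $z$ of one of these paths, $F_i-Q\max(f,f(z))$ is effective and has a chip on $z$. So $F_i$ has positive rank. Deleting a leaf and moving its chips to its neighbour preserves positive rank. Removing all added leaves in this way gives the first inequality.

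For the second, map all vertices of $G$ to the centre of a star. Subdivide each edge once, and map the new vertex to a leaf of its own. Give all edges index $1$, and add leaves to $G$ until all loads at the original vertices are $1$.
\qed
\end{proof}

We construct morphisms by attaching copies of parts of the target tree. This is a standard technique, see e.g.~\cite{CD,CKK}, and we use it in the following form.

\begin{lemma}\label{lem:complete}
Let $\pi$ be a homomorphism from a subdivision of $G$ to a rooted tree $T$, with an index on every edge. Suppose that
\begin{itemize}
\item[\textup{(i)}] exactly one vertex $a$ is mapped to the root, and all loads at $a$ are at most $B$;
\item[\textup{(ii)}] at every other vertex, the load towards the root is a largest load.
\end{itemize}
Then $\pi$ extends to a harmonic morphism of degree $B$ from a refinement of $G$ to $T$.
\end{lemma}
\begin{proof}
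Put $m(a)=B$, and for $v\neq a$ let $m(v)$ be the load towards the root. For every $v$ and every edge $\tau$ from $\pi(v)$ to a child $j$, take $m(v)-r(v,\tau)$ copies of the subtree rooted at $j$, and join the root of each copy to $v$. Give all new edges index $1$ and map them in the obvious way. Now all loads at $v$ equal $m(v)$, and all loads at new vertices equal $1$. The vertex $a$ is still the only vertex over the root, so the degree is $B$.
\qed
\end{proof}

\subsection{Treewidth and tree decompositions}
We write $\tw(G)$ for the treewidth of $G$, and refer to~\cite{BDGS} for the definition of tree decompositions. Every tree decomposition of a graph on $n$ vertices has a bag whose removal leaves components with at most $n/2$ vertices each. We also need two published results.

\begin{theorem}[\cite{DG} and {\cite[Corollary 1]{BDGS}}]\label{theorem:tw}
For every graph $G$, we have $\tw(G)\leq\sdgon(G)$.
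\end{theorem}

\begin{theorem}[Feige, Hajiaghayi and Lee~\cite{FHL}]\label{theorem:fhl}
Given a graph of treewidth $k\geq1$, a tree decomposition of width $O(k\sqrt{\log(k+1)})$ can be found in polynomial time.
\end{theorem}

\section{Construction of hard instances}
\label{section:hard}

In this section, we reduce from \textsc{Betweenness}. An instance consists of a finite set $X$ and a nonempty list of triples $(y,x,z)$ of distinct elements of $X$. A \emph{solution} is a linear order of $X$ in which $x$ lies between $y$ and $z$ for every triple. Deciding whether a solution exists is NP-complete~\cite{Opatrny}. Let $N$ be the number of elements plus the number of triples, and let $M$ be a positive integer.

We start with a gadget that forces a sweep to pass two vertices at the same time. A \emph{pin} with ends $u$ and $v$ is one of the following two graphs.
\begin{itemize}
\item A \emph{bundle} consists of $M$ parallel edges $uv$. Bundles were used for a similar purpose in~\cite{GSW}.
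\item A \emph{ladder} consists of disjoint paths $u=u_0,u_1,\ldots,u_M$ and $v=v_0,v_1,\ldots,v_M$, together with the \emph{rungs} $u_jv_j$ for $j=1,\ldots,M$.
\end{itemize}

\begin{lemma}\label{lem:pin}
Let $f$ be a sweep of a divisor of degree $d<M$ on a graph that contains a subdivided pin. Suppose that the vertices of this subdivided pin, apart from its two ends, have no other edges and that $f$ is harmonic at all of them. Then $f$ is constant on the subdivided pin.
\end{lemma}
\begin{proof}
Consider a bundle, and suppose that $f(u)>f(v)$. Each of the $M$ paths from $u$ to $v$ has an edge $ww'$ with $f(w)>f(v)\geq f(w')$, contradicting Lemma~\ref{lem:flux}. By symmetry, $f(u)=f(v)$, and then all slopes are zero.

Now consider a ladder. Let $\rho_j$ be the slope from $u_j$ to $v_j$, and put $\alpha_j=\rho_j+\cdots+\rho_M$. By harmonicity, the slope from $u_{j-1}$ to $u_j$ and the slope from $v_j$ to $v_{j-1}$ are both equal to $\alpha_j$. Let $\delta_j=f(v_j)-f(u_j)$. For $j\geq1$, the number $\delta_j$ is a positive multiple of $\rho_j$, and $\delta_{j-1}-\delta_j$ is a positive multiple of $\alpha_j$. By downward induction, all $\rho_j$ have the same sign as $\rho_M$. If $\rho_M\neq0$, then $|\alpha_1|\geq M$, contradicting Lemma~\ref{lem:flux}. Hence all slopes are zero.
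\qed
\end{proof}

\paragraph{Construction of the graph}
Some vertices will carry a \emph{label} from $X\cup\{\bot,\top\}$. We build the graph in four steps.
\begin{itemize}
\item[I.] The \emph{core} is the disjoint union of the following trees.
\begin{itemize}
\item[(a)] For each $x\in X$, take a path with three vertices, labelled $\bot,x,\top$ in this order.
\item[(b)] For each triple $(y,x,z)$ and each $\sigma\in\{\bot,\top\}$, take a \emph{test of type $\sigma$}, as in Figure~\ref{fig:test}. It has a vertex $w$ with three neighbours $p_x,p_y,p_z$, labelled $x,y,z$. The vertex $p_x$ is also adjacent to a leaf labelled $\sigma$. The vertices $p_y$ and $p_z$ are also adjacent to vertices $w_y$ and $w_z$, respectively. Each of $w_y,w_z$ is adjacent to two leaves of its own, labelled $\bot$ and $\top$.
\end{itemize}
The leaves of the core are exactly the vertices labelled $\bot$ or $\top$.
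\item[II.] Add a tree whose inner vertices are new and have degree three, and whose leaves are a new vertex $s$ and all vertices labelled $\bot$. Add a second such tree for a new vertex $t$ and all vertices labelled $\top$. Call the result $K_0$. It has $O(N)$ edges, and every labelled vertex has degree two in it.
\item[III.] For each label, let $v_1,\ldots,v_j$ be the vertices that carry it. Add new vertices $v_1^*,\ldots,v_j^*$ and the edges $v_iv_i^*$. For each $i<j$, add a pin with ends $v_i^*$ and $v_{i+1}^*$. Call the result $K$.
\item[IV.] Take $M$ disjoint copies of $K$, and join the vertex $t$ of each copy to the vertex $s$ of the next. Join a new vertex $a$ to the first $s$, and a new vertex $b$ to the last $t$. Call the result $G$.
\end{itemize}
If all pins are bundles, then $G$ has $O(MN)$ vertices. If all pins are ladders, then $G$ has $O(M^2N)$ vertices, is simple, and has maximum degree three. The next two lemmas hold in both cases.

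\begin{lemma}\label{lem:yes}
If the instance has a solution, then $\sgon(G)\leq|E(K_0)|$.
\end{lemma}
\begin{proof}
Let $x_1<\cdots<x_\nu$ be a solution. We give each vertex of $K_0$ an integer \emph{height} $h$. Vertices labelled $\bot$, $x_i$ and $\top$ get heights $0$, $2i$ and $2\nu+2$, respectively. In a test, put $h(w)=h(p_x)+1$ if the type is $\bot$, and $h(w)=h(p_x)-1$ if it is $\top$. Put $h(w_y)=h(p_y)+1$ if $h(p_y)>h(w)$, and $h(w_y)=h(p_y)-1$ otherwise. Define $h(w_z)$ in the same way. On the trees of step II, let $h$ increase strictly along the paths that start in $s$ and along the paths that end in $t$.

Adjacent vertices have different heights. We claim that every vertex other than $s$ and $t$ has a lower and a higher neighbour. For the vertex $w$ of a test, this holds because one of $p_y,p_z$ has height at most $h(p_x)-2$ and the other has height at least $h(p_x)+2$. For all other vertices it is immediate from the definition.

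It follows that every edge of $K_0$ lies on an increasing path from $s$ to $t$. Choose one such path for each edge, so that there are $B=|E(K_0)|$ paths in total. Let the index of an edge be the number of chosen paths that use it. Do this in every copy of $K_0$, and give the edges of step IV index $B$. Shift the heights of the copies, and choose heights for $a$ and $b$, so that these edges increase from $a$ to $b$. Subdivide each edge $uv$ considered so far into $|h(u)-h(v)|$ edges of the same index. The heights now define a homomorphism to a path, which we root at $h(a)$. Only $a$ is mapped to the root, and its load is $B$. At every vertex other than $a$ and $b$, the two loads are equal and positive.

It remains to map the edges of step III, all of which get index $1$. Fix a copy and a label. The vertices $v_1,\ldots,v_j$ with this label are mapped to the same node. Give that node a new child $o$, and map all $v_i^*$ to $o$. For a bundle, subdivide each edge once, and map the new vertex to a new child of $o$ of its own. For a ladder, attach a new path $o,o_1,\ldots,o_M$ to the tree, and map both ends of the $l$-th rung to $o_l$. Subdivide that rung once, and map the new vertex to a new child of $o_l$.

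Every load away from the root that is created in this way equals $1$, and every vertex other than $a$ has a positive load towards the root. So Lemma~\ref{lem:complete} applies and gives $\sgon(G)\leq B$.
\qed
\end{proof}

\begin{lemma}\label{lem:no}
If $\sdgon(G)<M/2$, then the instance has a solution.
\end{lemma}
\begin{proof}
Let $D$ be a divisor of positive rank and degree $d<M/2$ on a subdivision $H$ of $G$, and let $f$ be its sweep from $a$ to $b$. The divisors $D_a$ and $D_b$ together have fewer than $M$ chips. So one of the $M$ subdivided copies of $K$ carries no chip of either divisor. We work in this copy, where $f$ is harmonic at every vertex.

By Lemma~\ref{lem:pin}, $f$ is constant on each pin. Harmonicity at $v_i^*$ then shows that the slope on $v_iv_i^*$ is zero. Hence $f$ takes a single value $\varphi(\lambda)$ on all vertices with label $\lambda$. Moreover, at every vertex of $K_0$ other than $s$ and $t$, the outgoing slopes on the edges of $K_0$ add up to zero. The slope on an edge has the same sign as the difference of $f$ between its ends. Therefore:
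\begin{itemize}
\item[$(*)$] a vertex of $K_0$ other than $s$ and $t$ has a neighbour in $K_0$ with a smaller value of $f$ if and only if it has one with a larger value.
\end{itemize}

We first show that $\varphi(\bot)\neq\varphi(\top)$. Otherwise, $f$ has the same value on all leaves of the core. By $(*)$, the maximum and the minimum of $f$ on each tree of the core are attained at leaves, so all slopes in the core are zero. Working from the vertices labelled $\bot$ towards $s$, we find that all slopes on the first tree of step II are zero as well. The vertex $s$ has degree two in $H$ and $f$ is harmonic there, so both neighbours of $s$ in $H$ have value $f(s)$. Since $s$ separates $a$ from $b$ and $D_a(s)=0$, this contradicts Lemma~\ref{lem:pass}.

From here on we only use $(*)$, which also holds for $-f$. So we may assume that $\varphi(\bot)<\varphi(\top)$. Applying $(*)$ to the middle vertices of the paths in I(a), we get
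\[ \varphi(\bot)<\varphi(x)<\varphi(\top)\qquad\text{for all }x\in X. \]

Let $(y,x,z)$ be a triple, and consider its test of type $\bot$. The leaf at $p_x$ has a smaller value than $p_x$, so $f(w)>\varphi(x)$ by $(*)$. Thus $w$ has a neighbour with a smaller value, and by $(*)$ one of $p_y,p_z$ has a larger value than $w$. This shows that $\max(\varphi(y),\varphi(z))>\varphi(x)$. In the same way, the test of type $\top$ shows that $\min(\varphi(y),\varphi(z))<\varphi(x)$. Ordering $X$ by $\varphi$, with ties broken arbitrarily, gives a solution.
\qed
\end{proof}

Choosing $M$ large compared to $N$, we obtain the lower bounds.

\begin{theorem}\label{theorem:hard}
Let $\varepsilon>0$. For graphs $G$ with $n$ vertices, it is NP-hard to distinguish between
\begin{itemize}
\item[\textup{(i)}] $\sgon(G)\leq n^{\varepsilon}$ and $\sdgon(G)\geq n^{1-\varepsilon}$;
\item[\textup{(ii)}] $\sgon(G)\leq n^{\varepsilon}$ and $\sdgon(G)\geq n^{1/2-\varepsilon}$, when $G$ is simple and has maximum degree three.
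\end{itemize}
Hence, unless $\mathrm{P}=\mathrm{NP}$, neither parameter can be approximated in polynomial time within $n^{1-\varepsilon}$, or within $n^{1/2-\varepsilon}$ on simple graphs of maximum degree three.
\end{theorem}
\begin{proof}
Fix an integer $C\geq2/\varepsilon$ and take $M=N^C$. Then $G$ can be built in polynomial time, and $n\geq M$. We may assume that $N$ exceeds any given constant. If the instance has a solution, then Lemma~\ref{lem:yes} gives $\sgon(G)=O(N)$, which is at most $N^2\leq n^\varepsilon$. Otherwise, Lemma~\ref{lem:no} gives $\sdgon(G)\geq N^C/2$.

With bundles, we have $n=O(N^{C+1})$ and $(C+1)(1-\varepsilon)<C$, which proves (i). With ladders, we have $n=O(N^{2C+1})$ and $(2C+1)(\frac12-\varepsilon)<C$, which proves (ii). The last statement follows from Lemma~\ref{lem:sandwich}, using (i) and (ii) with $\varepsilon/3$ in place of $\varepsilon$.
\qed
\end{proof}

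\section{An example}
\label{section:example}
Let $X=\{1,2,3\}$, and take the single triple $(y,x,z)=(1,2,3)$. The order $1<2<3$ is a solution. It gives the labels $\bot,1,2,3,\top$ the heights $0,2,4,6,8$. Figure~\ref{fig:test} shows the resulting heights in the test of type $\bot$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.25cm,y=1.05cm,
  v/.style={circle,draw,inner sep=0pt,minimum size=7mm,font=\small},
  l/.style={v,fill=gray!20}]
\node[l] (b1) at (0,2) {$\bot$};
\node[l] (b2) at (0,1) {$\bot$};
\node[l] (b3) at (0,-0.4) {$\bot$};
\node[l] (t1) at (8,1) {$\top$};
\node[l] (t2) at (8,-0.4) {$\top$};
\node[l] (px) at (4,2) {$p_x$};
\node[v] (wy) at (1,1) {$w_y$};
\node[l] (py) at (2,1) {$p_y$};
\node[v] (w) at (5,1) {$w$};
\node[l] (pz) at (6,1) {$p_z$};
\node[v] (wz) at (7,1) {$w_z$};
\draw[thick] (b1)--(px)--(w);
\draw[thick] (b2)--(wy)--(py)--(w)--(pz)--(wz)--(t1);
\draw[thick] (wy) to[out=-50,in=180] (t2);
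\draw[thick] (b3) to[out=0,in=-130] (wz);
\foreach \i in {0,...,8} \node[font=\footnotesize] at (\i,-1.2) {$\i$};
\end{tikzpicture}
\caption{A test of type $\bot$. Labelled vertices are shaded, and the horizontal position of a vertex is its height. Every inner vertex has a lower and a higher neighbour.}
\label{fig:test}
\end{figure}

The core has $3\cdot2+2\cdot10=26$ edges. Each tree of step II has nine leaves, and hence $15$ edges. So $\sgon(G)\leq56$, however large $M$ is.

Now add the triple $(2,1,3)$. The instance no longer has a solution, so $\sdgon(G)\geq M/2$. With ladders, $G$ has $\Theta(M^2)$ vertices. The copies of $K$ are joined by bridges, and each copy becomes a disjoint union of ladders after deleting a bounded number of vertices. Thus the treewidth of $G$ is bounded. Hendrey~\cite{Hendrey} showed that treewidth does not bound divisorial gonality. The example gives a polynomial gap that survives both a degree bound and all subdivisions.

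\begin{corollary}\label{cor:gap}
There are arbitrarily large simple graphs of maximum degree three and bounded treewidth whose stable divisorial gonality is $\Omega(\sqrt n)$.
\end{corollary}

\section{Graphs of bounded degree}
\label{section:bounded}

In this section, we show that the exponent $1/2$ in Theorem~\ref{theorem:hard} and Corollary~\ref{cor:gap} cannot be improved. We delete few edges so that the graph falls into small pieces joined by bridges, construct a morphism for what remains, and put the edges back.

A harmonic morphism of degree $d$ to a tree $T$ has at most $d$ vertices over each node and at most $d$ edges over each edge. All morphisms below therefore have polynomial size, and all proofs give polynomial time constructions.

\subsection{Constructing harmonic morphisms}

\begin{lemma}\label{lem:pieces}
Let $Y$ be a set of bridges of $G$, and let $B\geq1$. Suppose that every component of $G-Y$ has at most $B$ edges, and is a single vertex or is incident with at most two edges of $Y$. Then $\sgon(G)\leq B$.
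\end{lemma}
\begin{proof}
Call the components of $G-Y$ \emph{pieces}. They are joined by $Y$ in a tree, which we root at a piece that is incident with at most one edge of $Y$. For a piece $P$, let $a_P$ be the end in $P$ of the bridge to its parent, or any vertex if $P$ is the root. By assumption, all bridges from $P$ to its children start in the same vertex $b_P$. If there are none, put $b_P=a_P$.

Fix a piece $P$. If $a_P=b_P$, let $P_0$ be this single vertex. Otherwise, add an edge $a_Pb_P$ to $P$, take the block that contains it, and remove the added edge again to get $P_0$. In both cases, $P$ is the union of $P_0$ and disjoint connected subgraphs $P_v$, one for each $v\in V(P_0)$, where $P_v$ meets $P_0$ only in $v$. Order $P_0$ by an $a_Pb_P$-numbering. Order each $P_v$, starting with $v$, so that every later vertex has an earlier neighbour.

Let $T_P$ consist of a path with one node for each vertex of $P_0$, in order, and for each $v$ a path that starts at the node of $v$ and has one node for each further vertex of $P_v$, in order. After subdividing edges, we obtain a homomorphism from $P$ to $T_P$.

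Every edge and every vertex of $P_0$ lies on an increasing path from $a_P$ to $b_P$. Choose $B$ such paths, repetitions allowed, so that each edge of $P_0$ lies on at least one of them and each vertex $v$ of $P_0$ lies on at least $|E(P_v)|$ of them. This is possible because $|E(P_0)|+\sum_v|E(P_v)|\leq B$. For each edge of $P_v$, also choose an increasing path in $P_v$ that starts in $v$ and ends with this edge. Let the index of an edge be the number of chosen paths that use it.

Root $T_P$ at the node of $a_P$. All loads at $a_P$ are at most $B$. At every other vertex, the load towards the root is a largest load. If $b_P\neq a_P$, then this load equals $B$ at $b_P$.

For each bridge $b_Pa_{P'}$ in $Y$, join the nodes of $b_P$ and $a_{P'}$ by a new tree edge, and map the bridge to it with index $B$. This combines the $T_P$ into one tree, which we root at the root of the first piece's tree. The conditions of Lemma~\ref{lem:complete} hold.
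\qed
\end{proof}

\begin{lemma}\label{lem:edge}
Adding an edge between two distinct vertices increases the stable gonality by at most one.
\end{lemma}
\begin{proof}
Let $\pi:G'\to T$ be a harmonic morphism from a refinement of $G$, and let $uv$ be the new edge. All edges added below get index $1$.

If $\pi(u)\neq\pi(v)$, add a copy of $T$ to $G'$, and identify the copies of $\pi(u)$ and $\pi(v)$ with $u$ and $v$. The result is a refinement of $G+uv$. All loads at $u$ and $v$ go up by one, so the morphism is harmonic, and its degree goes up by one.

If $\pi(u)=\pi(v)$, attach a new leaf $o$ to this node of $T$. Subdivide $uv$ once, and map the new vertex to $o$. Then attach leaves over $o$ to each vertex $w$ over $\pi(u)$ until its load towards $o$ is $m(w)$. This is possible because $m(u),m(v)\geq1$, and it does not change the degree.
\qed
\end{proof}

\subsection{From tree decompositions to morphisms}
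Let $R$ be a spanning tree of $G$. The \emph{congestion} of an edge $e$ of $R$ is the number of edges of $G$ between the two components of $R-e$. The recursion in the next lemma is the one used by Kolman~\cite{Kolman}, with bags in place of bisections.

\begin{lemma}\label{lem:congestion}
Let $G$ be a connected graph with $n$ vertices and maximum degree at most $\Delta$. Given a tree decomposition of width at most $k$, we can find a spanning tree in which every edge has congestion at most $\Delta(k+1)\log_2 n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Take a bag $S$ such that every component $C$ of $G-S$ has at most $n/2$ vertices. Let $E_S$ be the set of edges with an end in $S$, so that $|E_S|\leq\Delta(k+1)$. Take a spanning tree $R_C$ of each $C$ by induction, and extend the union of these trees to a spanning tree $R$ by edges from $E_S$.

For an edge of $C$, the path in $R$ between its ends lies in $R_C$. So an edge of $R$ that belongs to $E_S$ has congestion at most $|E_S|$. The congestion of an edge of $R_C$ exceeds its congestion in $C$ by at most $|E_S|$.
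\qed
\end{proof}

\begin{theorem}\label{theorem:converse}
Let $G$ be a graph with $n\geq2$ vertices and maximum degree $\Delta$. Given a tree decomposition of width $k$, we can find in polynomial time a harmonic morphism from a refinement of $G$ to a tree, of degree at most
\[ 4\Delta^{3/2}\sqrt{(k+1)\,n\log_2 n}. \]
\end{theorem}
\begin{proof}
Let $c=\Delta(k+1)\log_2 n$ and $\ell=\lceil\sqrt{cn}\,\rceil$. Take the spanning tree $R$ of Lemma~\ref{lem:congestion} and give it a root. As long as possible, mark a deepest vertex whose remaining subtree has more than $\ell$ vertices, and discard that subtree. This marks at most $n/\ell$ vertices. Then also mark the lowest common ancestor of every two marked vertices. The set $Z$ of marked vertices has size at most $2n/\ell$. Every component of $R-Z$ has at most $\ell$ vertices. It is joined to $Z$ by at most one edge of $R$ going up and, as $Z$ is closed under lowest common ancestors, by at most one going down.

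Let $Y$ be the set of edges of $R$ with an end in $Z$, so that $|Y|\leq2\Delta n/\ell$. Let $F$ be the set of edges of $G$ outside $R$ that join different components of $R-Y$. Each of them counts towards the congestion of an edge of $Y$, so $|F|\leq c|Y|$.

The graph $G-F$ is connected, and the edges of $Y$ are bridges in it. It satisfies the conditions of Lemma~\ref{lem:pieces} with $B=\Delta\ell$. Putting the edges of $F$ back by Lemma~\ref{lem:edge}, we get a morphism of degree at most
\[ \Delta\ell+\frac{2\Delta cn}{\ell}\leq\Delta\bigl(3\sqrt{cn}+1\bigr)\leq4\Delta\sqrt{cn}. \]
\qed
\end{proof}

By Corollary~\ref{cor:gap}, this bound is tight for fixed $\Delta\geq3$ and fixed, sufficiently large $k$, up to a factor $O(\sqrt{\log n})$. Together with the treewidth lower bound, it gives the algorithm.

\begin{theorem}\label{theorem:algorithm}
On graphs with $n$ vertices and maximum degree $\Delta$, both stable gonality and stable divisorial gonality can be approximated in polynomial time within a factor $O(\Delta^{3/2}\sqrt{n\log n})$.
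\end{theorem}
\begin{proof}
Compute a tree decomposition by Theorem~\ref{theorem:fhl}. Its width $k$ satisfies $k+1=O(\tw(G)^2)$, so $\sqrt{k+1}=O(\sdgon(G))$ by Theorem~\ref{theorem:tw}. Let $d$ be the degree of the morphism of Theorem~\ref{theorem:converse}. Using Lemma~\ref{lem:sandwich}, we find
\[ \sdgon(G)\leq\sgon(G)\leq d\leq O\bigl(\Delta^{3/2}\sqrt{n\log n}\bigr)\cdot\sdgon(G). \]
So $d$ approximates both parameters within the stated factor.
\qed
\end{proof}

\end{document}
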